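\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[Exact rates for the ROF model]{The Inverse Regularity Problem for the Rudin--Osher--Fatemi Model: Exact Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the regularity of an observed image governs the discretization error in the Rudin--Osher--Fatemi model. For the anisotropic total variation on a grid of mesh $1/n$, we find the exact worst-case order of the $L^2$ error and of the energy error on the Lebesgue, Besov and Sobolev classes $\Lip(s,p)$, for all $s\in[0,1]$ and $p\in[1,\infty]$ with $s>d/p-d/2$, and in every dimension $d\geq2$. Nothing is assumed about the minimizer. Away from $p=2$ this improves the rates of Dom\'inguez--Milman and of Kirisits--Setterqvist, and it gives the optimal exponent on the spaces of Brezis, Van Schaftingen and Yung. We also obtain exact rates for the standard finite-difference discretization of the isotropic total variation. In particular, for bounded images its $L^2$ error is $\mathcal O(n^{-1/3})$, where $\mathcal O(n^{-1/4})$ was known, and the exponent $1/3$ is optimal.
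\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Rudin--Osher--Fatemi (ROF) model \cite{ROF} is posed in the continuum but solved on a grid of pixels. Dom\'inguez and Milman \cite{DM} recently asked how regular the observed image must be for the discrete minimizers to converge at a prescribed rate, and called this the \emph{inverse regularity problem}. They gave sufficient conditions in terms of $K$-functionals and proved them optimal for the planar Besov spaces modelled on $L^2$.

We show that away from $L^2$ these conditions are not optimal, and we compute the optimal rates. The error is controlled by a pairing between the oscillations of the image and those of the minimizer, so the main task is to find out how large the latter can be. We first state the results and relate them to earlier work. The upper bounds are proved in Sections \ref{S:K} and \ref{S:unb}, and the lower bounds in Section \ref{S:opt}. Section \ref{S:iso} is devoted to the isotropic model.

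\subsection{Image processing: the exact rates}

Let $d\geq2$, $\T^d=\R^d/\Z^d$ and $\Delta_yf=f(\cdot+y)-f$. Given $f\in L^2(\T^d)$, consider
\[
E(u):=\frac12\|f-u\|_2^2+\TV(u),\qquad \TV(u):=\lim_{t\to0^+}\frac1t\sum_{j=1}^d\|\Delta_{te_j}u\|_1 .
\]
Let $h=1/n$, and let $X_n$ be the space of functions that are constant on each cube $h(i+[0,1)^d)$, $i\in\Z^d$. On $X_n$, $\TV$ is the usual anisotropic finite-difference total variation. We write $\bar u$ and $\bar u_n$ for the minimizers of $E$ on $L^2$ and on $X_n$, and $\bar E\leq\bar E_n$ for the minimal values.

Recall that $K(t,f;L^2,\dot W^{1,p})=\inf_g\{\|f-g\|_2+t\|\nabla g\|_p\}$. For $d=2$ and $p\in(1,2]$, Theorem 1.1 of \cite{DM} states that
\begin{align}
\|\bar u-\bar u_n\|_2^2+\bar E_n-\bar E&\lesssim K(n^{-2+\frac2p},f;L^2,\dot W^{1,p})^2,\label{DM1}\\
\|\bar u-\bar u_n\|_2^2&\lesssim(\|\bar u\|_\infty\TV(\bar u))^{\frac12}\,n^{-\frac12}K(n^{-2+\frac2p},f;L^2,\dot W^{1,p}).\label{DM2}
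\end{align}

We measure regularity in the spaces $\Lip(s,p)$, $s\in[0,1]$, $p\in[1,\infty]$, defined by
\[
|f|_{s,p}:=\sup_{y\neq0}|y|^{-s}\|\Delta_yf\|_p<\infty .
\]
These are $L^p$ if $s=0$, the Besov spaces $B^s_{p,\infty}$ if $0<s<1$, and $W^{1,p}$ if $s=1$ and $p>1$. We call $(s,p)$ \emph{admissible} if $s>d/p-d/2$. This guarantees that $\Lip(s,p)\subset L^2$.

\begin{problem}\label{Prob}
For each admissible $(s,p)$, what is the exact order of the largest discretization error on a ball of $\Lip(s,p)$?
\end{problem}

To state the answer, let $\sigma:=p(1+s)$ and $1/p+1/p'=1$. Define
\[
\rho_0:=\begin{cases}
s+\frac1{p'}&\text{if } s\leq\frac1p,\\[2pt]
sp&\text{if } s\geq\frac1p,\ p\leq2,\\[2pt]
1+\frac{sp-1}{p-1}&\text{if } s\geq\frac1p,\ p\geq2,
\end{cases}
\qquad
\rho:=\begin{cases}
\rho_0&\text{if }\sigma>d,\\[2pt]
\min\{\rho_0,\sigma-2\}&\text{if }\sigma\leq d,\ p>2,\\[2pt]
2s+d-\frac{2d}p&\text{if }\sigma\leq d,\ p\leq2,
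\end{cases}
\]
with $\rho_0=1+s$ if $p=\infty$.

\begin{theorem}\label{Main}
Let $d\geq2$ and let $(s,p)$ be admissible. There is $M_0$ such that, for every $M\geq M_0$ and all large $n$,
\begin{equation}\label{main}
\sup_{|f|_{s,p}\leq M}\|\bar u-\bar u_n\|_2^2\approx\sup_{|f|_{s,p}\leq M}(\bar E_n-\bar E)\approx n^{-\rho},
\end{equation}
with one exception: if $d\geq3$, $p>2$, $s>0$ and $\sigma=1+p'$, then $n^{-\rho}$ must be replaced by $n^{-\rho}(\log n)^{1/p'}$. The constants depend only on $d,s,p,M$.
\end{theorem}

In the plane, admissibility means $\sigma>2$, so $\rho=\rho_0$. For $p=2$ we recover the exponents of \cite[Theorem 9.2]{DM}, now with constants that do not involve $\bar u$. The table lists exponents $\alpha$ for which $\|\bar u-\bar u_n\|_2=\mathcal O(n^{-\alpha})$ in two other cases.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Image & Previously known & Optimal\\
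\midrule
$W^{1,p}(\T^2)$, $1<p<2$ & $\max\{2-\frac2p,\frac54-\frac1p\}$, \cite{DM} & $\frac p2$\\
$L^p(\T^2)$, $2<p<\infty$ & $\max\{\frac14,\frac{p-2}{2(p-1)}\}$, \cite{DM,KS} & $\frac{p-1}{2p}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
If $\sigma\leq d$, minimizers can be unbounded and new regimes appear. For instance, on $L^p(\T^d)$ with $d\geq3$ and $p>2$ the optimal exponent is $\alpha=\frac12\min\{p-2,1-\frac1p\}$. It changes form at $p=\frac{3+\sqrt5}2$, and for every finite $p$ it exceeds the exponent $\frac{p-2}{2(p-1)}$ of \cite{KS}.
\end{remark}

\begin{remark}
Optimality in \eqref{main} is in the worst-case sense: the extremal image may depend on $n$. The upper bounds hold for every $M>0$. The lower bounds cannot, since both minimizers are constant when $\sigma>d$ and $M$ is small.
\end{remark}

\subsection{$K$-functionals and Brezis--Van Schaftingen--Yung spaces}

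For an individual image we have the following refinement of \eqref{DM1}--\eqref{DM2}.

\begin{theorem}\label{ThmK}
Let $d=2$, $p\in[1,2]$ and $f\in L^2$. Then
\begin{align}
\|\bar u-\bar u_n\|_2^2+\bar E_n-\bar E&\leq C\inf_g\big\{\|f-g\|_2^2+n^{-p}\|\nabla g\|_p^p\big\},\label{K1}\\
\|\bar u-\bar u_n\|_2^2+\bar E_n-\bar E&\leq Cn^{-\frac12}K(n^{-\frac32+\frac1p},f;L^2,\dot W^{1,p}).\label{K2}
\end{align}
The constant $C$ depends only on upper bounds for $\|\bar u\|_\infty$ and $\TV(\bar u)$. These quantities are finite, and for any $r>2$ they are bounded in terms of $r$ and $\|f\|_r$.
\end{theorem}

The infimum in \eqref{K1} is a variational $K$-functional in the sense of \cite{DM}. As in \eqref{DM2}, and unlike in \eqref{DM1}, the constant depends on $f$. In exchange, the rates are better for every $p<2$.

The space $(L^2,\dot W^{1,p})_{\beta,\infty}$ is defined by $K(t,f;L^2,\dot W^{1,p})\lesssim t^\beta$. In \cite{DM} it is identified, by means of \cite{DSSVSY}, with a Brezis--Van Schaftingen--Yung space $\dot B^\beta_q(\gamma,\infty)$.

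\begin{corollary}\label{CorBVY}
Let $d=2$, $p\in(1,2)$, $\beta\in(0,1)$ and $\frac1q=\frac{1-\beta}2+\frac\beta p$. Then, uniformly on bounded subsets of $(L^2,\dot W^{1,p})_{\beta,\infty}$,
\[
\|\bar u-\bar u_n\|_2^2+\bar E_n-\bar E\lesssim n^{-\max\{\beta q,\ \beta+1-\frac1q\}},
\]
and no larger exponent has this property.
\end{corollary}

In this notation, \cite[Theorem 1.2]{DM} gives the exponent $\max\{2\beta+2-\frac4q,\ \beta+\frac32-\frac2q\}$. Since $q<2$, each entry is strictly smaller than the corresponding entry above.

\subsection{The isotropic model}

Let $|\cdot|$ be the Euclidean norm and $\nabla_hv:=h^{-1}(\Delta_{he_j}v)_{j=1}^d$. The isotropic total variation and its standard discretization are
\[
J(u):=|Du|(\T^d),\qquad J_n(v):=\int_{\T^d}|\nabla_hv| .
\]
Let $\tilde u$ minimize $\frac12\|f-u\|_2^2+J(u)$ on $L^2$, and let $\tilde u_n$ minimize $\frac12\|f-v\|_2^2+J_n(v)$ on $X_n$. We denote the minimal values by $\tilde E$ and $\tilde E_n$.

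\begin{theorem}\label{ThmIso}
Let $d\geq2$ and let $(s,p)$ be admissible. Assume that either $s<1/p$ and $\sigma>d$, or $s\geq1/p$ and $p\geq2$. There is $M_0$ such that, for every $M\geq M_0$ and all large $n$,
\[
\sup_{|f|_{s,p}\leq M}\|\tilde u-\tilde u_n\|_2^2\approx\sup_{|f|_{s,p}\leq M}|\tilde E_n-\tilde E|\approx n^{-\frac{2\rho_0}{2+\rho_0}} .
\]
In particular, $\|\tilde u-\tilde u_n\|_2=\mathcal O(n^{-1/3})$ for every $f\in L^\infty$. Moreover, there is a single $f\in BV\cap L^\infty$ with $\|\tilde u-\tilde u_n\|_2\approx n^{-1/3}$ for all large $n$.
\end{theorem}

In the plane this covers all admissible pairs except those with $p<2$ and $s\geq1/p$. We do not determine the isotropic rate for the pairs excluded from the theorem.

\subsection{Context and references}

For the anisotropic model with bounded data, the rate $n^{-1/2}$ was proved in \cite{BNS} for continuous finite elements and in \cite{KS} for piecewise constants. The latter paper works on a box and also treats $L^p$ data. Under the additional hypothesis $f\in L^\infty$, the rate $n^{-sp/2}$ for $f\in W^{s,p}(\T^2)$, $p<2$, is \cite[Corollary 9.3]{DM}. Our starting inequality \eqref{basic} is a variant of those used in these papers. The argument for the boundedness of minimizers is essentially that of \cite{BIM}. Holding an edge in place by a dipole that the grid cannot see, as we do in Section \ref{S:dip}, is an idea from the proof of \cite[Theorem 9.2]{DM}.

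For the isotropic scheme $J_n$, the best general $L^2$ bounds we know of are those of Wang and Lucier \cite{WL}, which do not go beyond $n^{-1/4}$. Caillaud and Chambolle \cite{CC} found the rate $n^{-2/3}$ for the energy in the special case of a straight diagonal edge. Theorem \ref{ThmIso} shows that this is the worst case among all bounded images. Our proof follows the smoothing strategy of \cite{WL}, and our examples use the direction singled out in \cite{CC}. The gain comes from Lemma \ref{Gauss}. Other discretizations reach $n^{-1/2}$ when there is a Lipschitz dual field \cite{CP,CC}, a hypothesis that can fail \cite{BTW}. They are not considered here.

\section{Projections and minimizers}

Unless otherwise stated, implicit constants depend only on $d,s,p,M$. Adding a constant to $f$ does not change the errors, so in all upper bounds we assume that $f$ has mean zero.

Let $P_n$ be the orthogonal projection onto $X_n$. It is an averaging operator that commutes with each $\Delta_{he_j}$. We shall use the elementary estimates
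\begin{equation}\label{proj}
\begin{gathered}
\|\Delta_yw\|_1\leq|y|\TV(w),\qquad \TV(P_nw)\leq\TV(w),\\
\|w-P_nw\|_p\leq2^d\sup_{|y|\leq\sqrt d\,h}\|\Delta_yw\|_p .
\end{gathered}
\end{equation}
Suppose that $\|f-P_kf\|_p\lesssim k^{-s}$ for all $k$, as is the case if $|f|_{s,p}\leq M$. For $q>p$ we have $\|P_{2k}f-P_kf\|_q\leq(2k)^{d/p-d/q}\|f-P_kf\|_p$. Summing over $k=2^jn$ gives
\begin{equation}\label{emb}
\|f-P_nf\|_q\lesssim h^{s-\frac dp+\frac dq}\qquad\text{if } s>\tfrac dp-\tfrac dq .
\end{equation}
Take $n=1$. For admissible $(s,p)$ and $|f|_{s,p}\leq M$ we obtain
\begin{equation}\label{Lq}
\|f\|_2+\|f\|_p\lesssim1,\qquad\text{and, if }\sigma>d,\qquad\|f\|_q\lesssim1\ \text{ for some } q>d .
\end{equation}

By convex duality, $\bar u$ is characterized by the following conditions on $\xi:=f-\bar u$:
\begin{equation}\label{opt}
\langle\xi,w\rangle\leq\TV(w)\quad\text{for all } w\in L^2,\qquad\langle\xi,\bar u\rangle=\TV(\bar u).
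\end{equation}
The first condition holds whenever $\xi=-\dv z$ with $\max_j|z_j|\leq1$. It follows from \eqref{opt} that $\|\bar u\|_2\leq\|f\|_2$, that $\TV(\bar u)\leq\|f\|_2^2$, and that
\begin{equation}\label{gap}
E(w)-\bar E=\tfrac12\|w-\bar u\|_2^2+\TV(w)-\langle\xi,w\rangle\geq\tfrac12\|w-\bar u\|_2^2 .
\end{equation}
The next lemma collects known facts; cf. \cite{ACM,BIM}.

\begin{lemma}\label{Lmin}
\begin{enumerate}
\item[(i)] If $\phi$ is nondecreasing and Lipschitz, then $\TV(\phi(\bar u))=\langle\xi,\phi(\bar u)\rangle$.
\item[(ii)] There is $c_d>0$ such that $\|\bar u\|_\infty\leq t$ whenever $t>2\|f\|_2$ and $\|(|f|-t)_+\|_d<c_d$. In particular, $\bar u$ is bounded if $f\in L^d$, and for $q>d$ the bound depends only on $d$, $q$ and $\|f\|_q$.
\item[(iii)] $\|\Delta_y\bar u\|_p\leq\|\Delta_yf\|_p$ for $2\leq p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\phi$ is $1$-Lipschitz. By the coarea formula, $\TV(\bar u)=\TV(\phi(\bar u))+\TV(\bar u-\phi(\bar u))$. Hence the inequality in \eqref{opt} is an equality for both summands.

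(ii) The function $w=(\bar u-t)_+$ vanishes on at least half of $\T^d$. By Sobolev's inequality and (i),
\[
c_d\|w\|_{d'}\leq\TV(w)=\langle f-\bar u,w\rangle\leq\|(f-t)_+\|_d\|w\|_{d'} ,
\]
so $w=0$. The bound from below is symmetric. Finally, $\|(|f|-t)_+\|_d^d\leq t^{d-q}\|f\|_q^q$.

(iii) Let $u_1=\bar u(\cdot+y)$ and $w=\phi(u_1-\bar u)$, with $\phi$ nondecreasing and $1$-Lipschitz. Every difference of $w$ lies between $0$ and the corresponding difference of $u_1-\bar u$. Hence $\TV(u_1-w)+\TV(\bar u+w)\leq\TV(u_1)+\TV(\bar u)$, and \eqref{opt} gives $\langle\Delta_y\xi,w\rangle\geq0$. That is, $\langle\Delta_y\bar u,w\rangle\leq\langle\Delta_yf,w\rangle$. Take for $\phi$ a multiple of $\min\{|t|,k\}^{p-1}\operatorname{sgn}t$, apply H\"older's inequality, and let $k\to\infty$.
\end{proof}

The same arguments give \eqref{opt}, \eqref{gap}, (i) and (ii) for the isotropic model, with $J$ in place of $\TV$.

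\section{Rates of convergence via $K$-functionals}\label{S:K}

Put $F:=f-P_nf$ and $U:=\bar u-P_n\bar u$. By orthogonality, for every $w\in L^2$,
\begin{equation}\label{orth}
\tfrac12\|f-P_nw\|_2^2-\tfrac12\|f-w\|_2^2=\langle F,w-P_nw\rangle-\tfrac12\|w-P_nw\|_2^2 .
\end{equation}
Using \eqref{gap}, and $P_n\bar u$ as a competitor for $\bar u_n$, we obtain
\begin{equation}\label{basic}
\tfrac12\|\bar u-\bar u_n\|_2^2\leq\bar E_n-\bar E\leq\langle F,U\rangle-\tfrac12\|U\|_2^2 .
\end{equation}
Thus it suffices to bound the energy error from above and the $L^2$ error from below. Let
\[
Q(G,W):=\langle G,W\rangle-\tfrac14\|W\|_2^2 .
\]

\begin{lemma}\label{LQ}
Let $t>0$ and $\|G\|_p\lesssim t^s$. Then $Q(G,W)\lesssim t^{\rho_0}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s\leq1/p$ and $\|W\|_{p'}\lesssim t^{1/p'}$;
\item[(b)] $s\geq1/p$, $p\leq2$ and $\|W\|_\infty\lesssim1$;
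\item[(c)] $s\geq1/p$, $p\geq2$ and $\|W\|_1\lesssim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a), and case (c) with $p=\infty$, follow from H\"older's inequality. The integrand $GW-\frac14W^2$ is positive only where $|W|<4|G|$. Therefore
\begin{equation}\label{Qb}
Q(G,W)\leq4\|W\|_\infty^{2-p}\|G\|_p^p\qquad(1\leq p\leq2),
\end{equation}
which gives (b). For (c) with $p<\infty$, apply
\[
GW-\tfrac14W^2\leq\lambda|W|+(|G|-\lambda)_+^2\leq\lambda|W|+\lambda^{2-p}|G|^p
\]
with $\lambda=t^{\rho_0-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmK}}

The assertions about $\|\bar u\|_\infty$ and $\TV(\bar u)$ follow from \eqref{opt} and Lemma \ref{Lmin}(ii). In this proof the constants depend on these two quantities. By \eqref{proj}, $\|U\|_r\lesssim h^{1/r}$ for $1\leq r\leq\infty$. Given $g$, write $F=F_0+F_1$ with $F_1=g-P_ng$. Then $\|F_0\|_2\leq\|f-g\|_2$ and $\|F_1\|_p\lesssim h\|\nabla g\|_p$. The right-hand side of \eqref{basic} equals $Q(F_0,U)+Q(F_1,U)$, so \eqref{Qb} gives \eqref{K1}. It is also at most
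\[
\|F_0\|_2\|U\|_2+\|F_1\|_p\|U\|_{p'}\lesssim h^{\frac12}\big(\|f-g\|_2+h^{\frac32-\frac1p}\|\nabla g\|_p\big),
\]
which gives \eqref{K2}.\qed

\subsection{Upper bounds in Theorem \ref{Main}: the first three cases}

Let $|f|_{s,p}\leq M$. By \eqref{proj} and \eqref{Lq}, $\|F\|_p\lesssim h^s$ and $\|U\|_1\lesssim h$.

If $s\geq1/p$ and $p\geq2$, Lemma \ref{LQ}(c) gives $\bar E_n-\bar E\lesssim h^{\rho_0}\leq h^\rho$.

If $\sigma>d$, then $\|U\|_\infty\lesssim1$ by \eqref{Lq} and Lemma \ref{Lmin}(ii). Hence $\|U\|_{p'}\lesssim h^{1/p'}$, and Lemma \ref{LQ} applies in all three of its cases.

If $\sigma\leq d$ and $p\leq2$, then $\bar E_n-\bar E\leq\frac12\|F\|_2^2\lesssim h^{2s+d-2d/p}$ by \eqref{emb}.

The remaining case is treated in Section \ref{S:unb}.

\subsection{Proof of Corollary \ref{CorBVY}}

For each $t>0$ choose $g$ with $\|f-g\|_2+t\|\nabla g\|_p\lesssim t^\beta$. Applying \eqref{emb} to $g$, with $t=k^{-2+2/p}$, gives $\|f-P_kf\|_2\lesssim k^{-\beta(2-2/p)}$. By \eqref{emb} again, $\|f\|_r\lesssim1$ for some $r>2$, so the constant in Theorem \ref{ThmK} is uniform. The choice $t=h^{q/2}$ in \eqref{K1} gives $h^{\beta q}$, while \eqref{K2} gives $h^{\beta+1-1/q}$.

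For optimality, let $\beta<s<1$, and let $f=\sum_jf_j$ be a Littlewood--Paley decomposition of $f\in\Lip(s,q)$. Bernstein's inequality and the embedding $L^q\subset(L^2,L^p)_{\beta,\infty}$ yield
\[
K(t,f_j;L^2,\dot W^{1,p})\lesssim(2^jt)^\beta\|f_j\|_q\lesssim t^\beta2^{j(\beta-s)}|f|_{s,q}.
\]
Hence $\Lip(s,q)$ embeds into $(L^2,\dot W^{1,p})_{\beta,\infty}$. The pair $(s,q)$ is admissible because $q(1+\beta)>2$, and its exponent is $\rho=\max\{sq,s+1-1/q\}$. Apply the lower bound of Theorem \ref{Main}, proved in Section \ref{S:opt}, and let $s\to\beta^+$.\qed

\section{Unbounded minimizers}\label{S:unb}

In this section $\sigma\leq d$, $p>2$, $s<1/p$ and $|f|_{s,p}\leq M$. There is now no uniform bound on $\bar u$. Its substitute is an estimate for the distribution function of $U$.

\begin{lemma}\label{Ldist}
There is $A'=A'(d)$ such that
\[
|\{|U|>A'a\}|\lesssim ha^{1-\sigma}\qquad\text{for }1\leq a\leq n .
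\]
\end{lemma}

\begin{proof}
We truncate $\bar u$ at height of order $a$ around its average at scale $1/a$. Fix a smooth probability density $\eta$ supported in $B(0,1/2)$. Let $\eta_a(x)=a^d\eta(ax)$, $g=\eta_a*\bar u$ and $A=1+\TV(\eta)$. By Lemma \ref{Lmin}(iii) and \eqref{opt},
\[
\|\bar u-g\|_p+\|f-\eta_a*f\|_p\lesssim a^{-s},\qquad\|\nabla g\|_p\lesssim a^{1-s},\qquad|\eta_a*\xi|\leq Aa .
\]
Put $w=(\bar u-g-Aa)_+$ and $\Omega=\{w>0\}$. By Chebyshev's inequality, $|\Omega|\lesssim a^{-\sigma}$.

Let $\Delta=\Delta_{te_j}$. The differences $\Delta w$ and $\Delta(\bar u-g-w)$ have the same sign, and $\Delta w$ vanishes outside $\Omega\cup(\Omega-te_j)$. Therefore
\[
|\Delta w|+|\Delta(\bar u-w)|\leq|\Delta\bar u|+2|\Delta g|\,\mathbf 1_{\Omega\cup(\Omega-te_j)} .
\]
Integrate, divide by $t$, sum over $j$ and let $t\to0$. Since $\TV(\bar u)-\TV(\bar u-w)\leq\langle\xi,w\rangle$ by \eqref{opt}, we get
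\[
\TV(w)\leq\langle\xi,w\rangle+4\sum_j\int_\Omega|\partial_jg| .
\]
On $\Omega$ we have
\[
\xi=(f-\eta_a*f)+\eta_a*\xi-Aa-w\leq(f-\eta_a*f)-w ,
\]
so that $\xi w\leq\frac14|f-\eta_a*f|^2$. By H\"older's inequality,
\[
\TV(w)\lesssim a^{-2s}|\Omega|^{1-\frac2p}+a^{1-s}|\Omega|^{\frac1{p'}}\lesssim a^{2-\sigma} .
\]
The same bound holds for $w^-=(g-\bar u-Aa)_+$.

Now $\bar u=g+(w-w^-)+b$ with $|b|\leq Aa$. Where $|U|>(2A+2)a$, either $|g-P_ng|>a$ or $|(I-P_n)(w-w^-)|>a$. By \eqref{proj}, the second set has measure $\lesssim ha^{1-\sigma}$. The first has measure $\lesssim h^pa^{-sp}=ha^{1-\sigma}(ha)^{p-1}\leq ha^{1-\sigma}$.
\end{proof}

We can now complete the upper bounds in Theorem \ref{Main}. For $a<1$ we use $\|U\|_1\lesssim h$. For $a>n$ we use $\|U\|_p\lesssim h^s$, which follows from Lemma \ref{Lmin}(iii). This gives
\[
\|U\|_{p'}^{p'}\lesssim h+h\int_1^na^{p'-\sigma}\,da+h^{sp}\int_n^\infty a^{p'-p-1}\,da\lesssim
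\begin{cases}h&\text{if }\sigma>1+p',\\ h\log(2n)&\text{if }\sigma=1+p',\\ h^{\sigma-p'}&\text{if }\sigma<1+p'.\end{cases}
\]
By \eqref{basic}, $\bar E_n-\bar E\lesssim h^s\|U\|_{p'}$. In the three cases this is $h^{\rho_0}$, $h^{\rho_0}(\log(2n))^{1/p'}$ and $h^{\sigma-2}$. Since $\sigma-2-\rho_0=(\sigma-1-p')/p'$, these are the asserted bounds, except that the logarithm must still be removed when $s=0$ and $p=1+p'$.

In that case let $\phi(t)=|t|^{p'-1}t$, and let $\phi_k$ be its truncation at height $k$. Then $(f-\bar u)\phi_k(\bar u)\leq|f|^{1+p'}$ pointwise. Lemma \ref{Lmin}(i) and lower semicontinuity give $\TV(\phi(\bar u))\leq\|f\|_p^p\lesssim1$. Since
\begin{equation}\label{power}
\|\Delta_yw\|_{p'}^{p'}\lesssim\|\Delta_y\phi(w)\|_1\leq|y|\TV(\phi(w))
\end{equation}
for any $w$, we conclude from \eqref{proj} that $\|U\|_{p'}^{p'}\lesssim h$.\qed

\section{Optimality}\label{S:opt}

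For each large $n$ we construct images with $|f|_{s,p}\leq M_0$, where $M_0$ is independent of $n$. Sections \ref{S:mono} and \ref{S:dip} give $\|\bar u-\bar u_n\|_2^2\gtrsim h^{\rho_0}$ for every admissible $(s,p)$. Section \ref{S:osc} gives the other exponents that occur when $\sigma\leq d$, and Section \ref{S:log} gives the logarithm. Together they complete the proof of Theorem \ref{Main}.

\subsection{Oscillations inside pixels: $\sigma\leq d$}\label{S:osc}

Fix $\psi\in C_c^\infty((0,1)^d)$ with mean zero and $\|\psi\|_2=1$. Let $f$ be the sum of $N$ copies of $A\psi(\cdot/h)$ placed in different grid cubes, where $A\geq2\TV(\psi)/h$. Then $P_nf=0$, so $\bar u_n=0$. Moreover $\TV(f)\leq\frac12\|f\|_2^2$. Testing \eqref{opt} with $w=f$ gives $\|\bar u\|_2\geq\frac12\|f\|_2$. Thus
\[
\|\bar u-\bar u_n\|_2^2\geq\tfrac14A^2Nh^d,\qquad|f|_{s,p}\lesssim A(Nh^d)^{1/p}h^{-s}.
\]
If $p>2$, take $A=2\TV(\psi)/h$ and $N=\lceil h^{\sigma-d}\rceil$. If $p\leq2$, take $A=2\TV(\psi)h^{s-d/p}$ and $N=1$; this is allowed because $\sigma\leq d$. In both cases $|f|_{s,p}\lesssim1$. The squared errors are $\gtrsim h^{\sigma-2}$ and $\gtrsim h^{2s+d-2d/p}$, respectively.

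\subsection{Monotone images: $s\geq1/p$}\label{S:mono}

Let $I=[\frac18,\frac38]$ and $R(t)=\min\{t_+,1\}$. Fix an odd $\zeta_0\in C^\infty(\T)$ with $|\zeta_0|\leq1$ and $\zeta_0=1$ on $I$. Let $\theta:\T\to I$ be the even function that sends $t\in[0,\frac12]$ to the nearest point of $I$. Given a Lipschitz function $w$ on $I^2$ that is nondecreasing in each variable, put
\[
u(x)=w(\theta(x_1),\theta(x_2)),\qquad f=u-\zeta_0'(x_1)-\zeta_0'(x_2).
\]
Since $\zeta_0(x_j)\partial_ju=|\partial_ju|$ for $j=1,2$, \eqref{opt} shows that $\bar u=u$. Hence $\|\bar u-\bar u_n\|_2\geq\|u-P_nu\|_2$, and $|f|_{s,p}\lesssim1+|u|_{s,p}$.

\smallskip
\emph{A staircase, for $p\geq2$.} Here $1\leq\rho_0\leq2$. Let $L\geq100$, $0<\delta\leq1/L$ and $N=\lceil\delta^{1-\rho_0}/L\rceil$, so that $N\delta\leq2/L$. Divide $I$ into $N$ equal intervals $I_i$ with centres $t_i$, and set
\begin{equation}\label{stair}
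w(t)=\frac1N\sum_{i=1}^NR\Big(\frac{t-t_i}\delta\Big).
\end{equation}
For $|\tau|\leq1$,
\[
|w(t+\tau)-w(t)|\leq\min\Big\{\frac{|\tau|}{N\delta},\,4|\tau|+\frac2N\Big\}\lesssim L|\tau|^{\rho_0-1}.
\]
Interpolating with $\|\Delta_\tau(w\circ\theta)\|_1\leq2|\tau|$ gives $|w\circ\theta|_{s,p}\lesssim L$, because $\frac1p+\frac{\rho_0-1}{p'}=s$.

Take $L=100$ and $\delta=h$, and regard $w$ as a function of the first variable. Each of the $N$ ramps covers at least half of a grid interval. Hence $\|u-P_nu\|_2^2\gtrsim N\cdot N^{-2}h\gtrsim h^{\rho_0}$.

\smallskip
\emph{A short edge that fans out, for $p<2$.} Let $c$ be a multiple of $h$ nearest to $\frac14$. Put $\ell=h^{sp-1}/32$, $X=x_1+x_2-2c$, $Y=x_1-x_2$, and
\[
w=R\big(X/g(Y)\big),\qquad g(Y)=\max\{h,|Y|-\ell\}.
\]
The gradient of $w$ vanishes outside $\{0<X<g(Y)\}$, and inside this set $0\leq\partial_jw\leq2/g$. The set meets $\partial I^2$ only where $g\gtrsim1$. Thus $\nabla u$ is bounded except where $(x_1,x_2)$ lies in one of the four reflections of $I^2$.

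Let $\tau=|y|\leq1$. We write $\Delta_yu$ as an integral of $\nabla u$, split $\nabla u$ at height $1/\tau$, and use $|\Delta_yu|\leq1$. This gives
\begin{align*}
\|\Delta_yu\|_p^p&\lesssim\int\min\{\tau|\nabla u|,(\tau|\nabla u|)^p\}
\lesssim\tau^p+\int_{-1}^1\min\{\tau,\tau^pg(Y)^{1-p}\}\,dY\\
&\lesssim\tau^p+h^{sp-1}\min\{\tau,\tau^ph^{1-p}\}\lesssim\tau^{sp},
\end{align*}
since $1\leq sp\leq p<2$. On the other hand, $w=R(X/h)$ on $\gtrsim\ell/h$ grid squares centred on the line $X=0$. Therefore $\|u-P_nu\|_2^2\gtrsim\ell h\approx h^{sp}=h^{\rho_0}$.

\subsection{Displaced edges: $s<1/p$}\label{S:dip}

We construct a block on $[0,4]^d$. Let $k\geq1$ be an integer, and let $\varepsilon\in(0,1]$ satisfy $k\varepsilon\in\Z+\frac12$. Thus $3-\varepsilon$ is the midpoint of a cell of the grid $k^{-1}\Z$. Let $\Lambda$ be the tent function of height $1$ over this cell. Let $\eta$ be the piecewise linear function with values $0,1,-1,-1,0$ at $0,1,2,3,4$, extended by zero. Put
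\[
v_1=\mathbf 1_{(1,3)},\quad u_1=\frac2{2-\varepsilon}\mathbf 1_{(1,3-\varepsilon)},\quad\psi(t)=\int_0^t(u_1-v_1),\quad\zeta=\eta+\psi-\varepsilon\Lambda .
\]
The graph of $\psi$ is a tent over $[1,3]$ with apex $(3-\varepsilon,\varepsilon)$. Hence $\varepsilon\Lambda\leq\psi$ and $-1\leq\eta\leq\zeta\leq\eta+\psi\leq1$. Moreover,
\[
\zeta(1)=1,\qquad\zeta(3-\varepsilon)=-1,\qquad u_1-\zeta'=v_1-\eta'+\varepsilon\Lambda' .
\]

Let $\chi_j=\prod_{i\neq j}\mathbf 1_{(1,3)}(x_i)$, $u=u_1(x_1)\chi_1$ and $v=v_1(x_1)\chi_1$. Let $z^0$ be the vector field with components $\eta(x_j)\chi_j$. Let $z$ be obtained from $z^0$ by replacing the first component by $\zeta(x_1)\chi_1$. All these components are bounded by $1$. Integrating along lines parallel to the axes, we find
\[
\langle-\dv z,u\rangle=\TV(u),\qquad\langle-\dv z^0,v\rangle=\TV(v).
\]
The image associated with the block is
\[
f:=u-\dv z=(v-\dv z^0)+\varepsilon\Lambda'(x_1)\chi_1 .
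\]
The term $v-\dv z^0$ is a fixed function, constant on unit cubes. The last term has mean zero on each cube of the grid $k^{-1}\Z^d$.

Let $r=kh\leq\frac14$. An \emph{$(r,\varepsilon)$-block} is obtained by replacing $f,u,v$ by $r^{-1}f(\cdot/r)$, $r^{-1}u(\cdot/r)$, $r^{-1}v(\cdot/r)$, replacing $z,z^0$ by $z(\cdot/r),z^0(\cdot/r)$, and translating by a vector of $h\Z^d$.

Consider a sum of such blocks, supported in cubes of side $4r$ with disjoint interiors. By \eqref{opt}, the sum of the $u$'s is $\bar u$. Likewise, the sum of the $v$'s is the ROF minimizer for the image $P_nf$. It belongs to $X_n$, where the energies for $f$ and $P_nf$ differ by a constant, so it equals $\bar u_n$. Each block contributes at least $\varepsilon r^{d-2}$ to $\|\bar u-\bar u_n\|_2^2$. At most two blocks contribute to $\Delta_yf$ at any point. Therefore
\begin{equation}\label{blocks}
\begin{gathered}
\|\bar u-\bar u_n\|_2^2\geq\sum_{\text{blocks}}\varepsilon r^{d-2},\\
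\|\Delta_yf\|_p^p\lesssim\sum_{\text{blocks}}\Big(r^{d-p}\min\Big\{1,\frac{|y|}r\Big\}+\Big(\frac\varepsilon h\Big)^pr^{d-1}\min\{|y|,h\}\Big).
\end{gathered}
\end{equation}

Take a single block with $k=\lfloor n/4\rfloor$ and $\varepsilon\approx h^{\rho_0}$. This is possible since $0<\rho_0=s+1/p'<1$. Then $\|\bar u-\bar u_n\|_2^2\gtrsim h^{\rho_0}$, and for $|y|\leq1$,
\[
\|\Delta_yf\|_p^p\lesssim|y|+h^{sp-1}\min\{|y|,h\}\lesssim|y|^{sp}.
\]

\subsection{The logarithm}\label{S:log}

Let $d\geq3$, $p>2$, $s>0$ and $\sigma=1+p'$. Then $0<sp<1$, $\sigma<d$, and $\rho_0=\sigma-2=(\sigma-1)/p$. We use all the radii $r_i=2^ih$ in $[h^{1/2},r_*]$, where $r_*$ is a small constant. There are $m\approx\log n$ of them. At radius $r_i$ we take $N_i=\lceil r_i^{\sigma-d}\rceil$ blocks, with
\[
\varepsilon_i\approx m^{-1/p}(h/r_i)^{\rho_0}.
\]
Such $\varepsilon_i$ exist for large $n$, because the right-hand side is much larger than $h/r_i$. The total volume of the cubes is $\sum_iN_i(4r_i)^d\lesssim r_*^\sigma$. For small $r_*$ they can therefore be packed as dyadic subcubes of a cube of side $2^jh\in(\frac12,1]$. By \eqref{blocks},
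\begin{gather*}
\|\Delta_yf\|_p^p\lesssim\sum_ir_i^{sp}\min\Big\{1,\frac{|y|}{r_i}\Big\}+h^{sp-1}\min\{|y|,h\}\lesssim|y|^{sp},\\
\|\bar u-\bar u_n\|_2^2\gtrsim m^{-1/p}h^{\rho_0}\sum_ir_i^{\sigma-2-\rho_0}=m^{1/p'}h^{\rho_0}.
\end{gather*}
The proof of Theorem \ref{Main} is complete.\qed

\section{The isotropic model: proof of Theorem \ref{ThmIso}}\label{S:iso}

\subsection{A smoothing inequality}

Passing between $\nabla$ and $\nabla_h$ shifts the components of a gradient by different amounts of size $h$. After smoothing at scale $\epsilon$, the triangle inequality bounds the relative cost by $h/\epsilon$. For the Euclidean norm the cost is in fact of second order. Let $G_\epsilon$ be the centred Gaussian density on $\R^d$ with covariance $\epsilon^2I$.

\begin{lemma}\label{Gauss}
Let $\mu=(\mu_1,\dots,\mu_d)$ be a finite vector measure on $\T^d$, and let $\pi_1,\dots,\pi_d$ be probability measures supported in $[-2h,2h]^d$. Then
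\[
\int_{\T^d}\big|(G_\epsilon*\pi_j*\mu_j)_{j=1}^d\big|\leq e^{2dh^2/\epsilon^2}\,|\mu|(\T^d).
\]
\end{lemma}

\begin{proof}
Write $\mu=\nu|\mu|$ with $|\nu|=1$, and let $k_j=G_\epsilon*\pi_j$. By the Cauchy--Schwarz inequality,
\[
|k_j*\mu_j|^2\leq(G_\epsilon*|\mu|)\cdot\Big(\frac{k_j^2}{G_\epsilon}*(\nu_j^2|\mu|)\Big).
\]
Sum over $j$, take square roots, integrate, and apply Cauchy--Schwarz again. Since $\sum_j\nu_j^2=1$, the integral in the statement is at most $|\mu|(\T^d)\max_j(\int_{\R^d}k_j^2/G_\epsilon)^{1/2}$. Finally, by Jensen's inequality,
\[
\int_{\R^d}\frac{k_j^2}{G_\epsilon}\leq\iint\frac{G_\epsilon(x-y)^2}{G_\epsilon(x)}\,dx\,d\pi_j(y)=\int e^{|y|^2/\epsilon^2}d\pi_j(y)\leq e^{4dh^2/\epsilon^2}.\qedhere
\]
\end{proof}

Let $h\leq\epsilon\leq1$, $\chi=h^{-d}\mathbf 1_{[-h/2,h/2]^d}$ and $\Gamma=G_\epsilon*\chi*\chi$. Put $Sw=\Gamma*w$. The $j$-th component of $\nabla_hw$ is an average of translates of $D_jw$. Likewise, $\partial_j(\chi*v)$ is an average of translates of $(\nabla_hv)_j$. Moreover $J_n(P_nw)\leq\int|\nabla_hw|$, by Jensen's inequality. Lemma \ref{Gauss} therefore gives
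\begin{equation}\label{two}
J_n(P_nSw)\leq\Big(1+C\frac{h^2}{\epsilon^2}\Big)J(w),\qquad J(Sv)\leq\Big(1+C\frac{h^2}{\epsilon^2}\Big)J_n(v).
\end{equation}

\subsection{The upper bound}

Let $|f|_{s,p}\leq M$, and write $u=\tilde u$, $v=\tilde u_n$.

\emph{Step 1. A priori bounds.} Comparison with $0$ gives $J(u),J_n(v)\leq\frac12\|f\|_2^2\lesssim1$. Since $\TV\leq\sqrt d\,J$, and $\TV\leq\sqrt d\,J_n$ on $X_n$, we have $\|\Delta_yw\|_1\lesssim|y|$ for $w\in\{u,v\}$. If $s<1/p$ and $\sigma>d$, we claim that also
\begin{equation}\label{apr}
\|\Delta_yw\|_{p'}^{p'}\lesssim|y|,\qquad w\in\{u,v\}.
\end{equation}
For $u$ this follows from Lemma \ref{Lmin}(ii). For $v$, let $\phi(t)=|t|^{p'-1}t$ and differentiate the discrete energy in the direction $\phi(v)$. This is legitimate because $\nabla_h\phi(v)=0$ wherever $\nabla_hv=0$. We obtain
\[
\int_{\{\nabla_hv\neq0\}}\frac{\nabla_hv\cdot\nabla_h\phi(v)}{|\nabla_hv|}=\langle f-v,\phi(v)\rangle .
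\]
All terms of the scalar product on the left are nonnegative. Also, $|\phi(a+b)-\phi(a)|\approx|b|(|a|+|b|)^{p'-1}$. So a largest component of $\nabla_hv$ corresponds, up to a constant, to a largest component of $\nabla_h\phi(v)$. Hence the left-hand side is $\gtrsim\TV(\phi(v))$, and for $t>0$,
\[
\TV(\phi(v))\leq C\Big(\|(|f|-t)_+\|_d\|\phi(v)\|_{d'}+\int(t-|v|)|v|^{p'}\Big).
\]
Sobolev's inequality gives $\|\phi(v)\|_{d'}\lesssim\TV(\phi(v))+\int|v|^{p'}$. By \eqref{Lq} we can choose $t\lesssim1$ that makes $\|(|f|-t)_+\|_d$ small enough to absorb the total variation. It follows that
\[
\TV(\phi(v))\leq2C\int(t+1-|v|)|v|^{p'}\lesssim1,
\]
and \eqref{apr} follows from \eqref{power}.

\emph{Step 2. The fidelity term.} The kernel $\Gamma$ is even and $0\leq\widehat\Gamma\leq1$. Thus $0\leq S\leq I$, and
\[
\langle g,w-Sw\rangle=\frac12\int_{\R^d}\Gamma(y)\langle\Delta_yg,\Delta_yw\rangle\,dy .
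\]
For $w\in\{u,v\}$, Step 1 and Lemma \ref{LQ}(a),(c) give $Q(\Delta_yf,\Delta_yw)\lesssim|y|^{\rho_0}$. Therefore
\begin{align}
\tfrac12\|f-Sw\|_2^2-\tfrac12\|f-w\|_2^2&\leq\langle f,w-Sw\rangle-\tfrac12\langle w,w-Sw\rangle\notag\\
&=\tfrac12\int\Gamma(y)\,Q(\Delta_yf,\Delta_yw)\,dy-\tfrac14\langle w,w-Sw\rangle\notag\\
&\leq C\epsilon^{\rho_0}-\tfrac14\|w-Sw\|_2^2 .\label{fid}
\end{align}
The function $Su$ inherits the bounds of Step 1. By \eqref{orth}, \eqref{proj} and Lemma \ref{LQ},
\begin{equation}\label{fid2}
\tfrac12\|f-P_nSu\|_2^2-\tfrac12\|f-Su\|_2^2\leq Ch^{\rho_0}.
\end{equation}

\emph{Step 3. Conclusion.} Choose
\begin{equation}\label{eps}
\epsilon=h^{\frac2{2+\rho_0}},\qquad\text{so that}\qquad(h/\epsilon)^2=\epsilon^{\rho_0}=n^{-\frac{2\rho_0}{2+\rho_0}} .
\end{equation}
Use $P_nSu$ as a competitor for $v$. By \eqref{two}, \eqref{fid} and \eqref{fid2}, $\tilde E_n\leq\tilde E+C\epsilon^{\rho_0}$. Next use $Sv$ as a competitor for $u$. By \eqref{gap}, \eqref{two} and \eqref{fid},
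\[
\tilde E+\tfrac12\|u-Sv\|_2^2\leq\tilde E_n+C\epsilon^{\rho_0}-\tfrac14\|v-Sv\|_2^2 .
\]
Together these give $|\tilde E_n-\tilde E|+\|u-v\|_2^2\lesssim\epsilon^{\rho_0}$, for every $M>0$.

\subsection{The lower bound}

We keep $\epsilon$ as in \eqref{eps}, and we use $\zeta_0$ and $\theta$ from Section \ref{S:mono}.

\emph{Step 1. Diagonal images.} Let $\Phi\in BV(\T)$, and let $\zeta$ be Lipschitz on $\T$ with $|\zeta|\leq1$ and $\zeta\,D\Phi=|D\Phi|$. Put
\[
f(x)=(\Phi-\sqrt2\,\zeta')(x_1-x_2).
\]
The field $\zeta(x_1-x_2)(e_1-e_2)/\sqrt2$ shows that $\tilde u=\Phi(x_1-x_2)$. Call $v\in X_n$ \emph{diagonal} if its value on the cube with index $i$ is a number $v_k$ that depends only on $k=i_1-i_2$ modulo $n$. By uniqueness and translation invariance, $\tilde u_n$ is diagonal.

For diagonal $v$ let $b_k=v_{k+1}-v_k$, and let $\bar\zeta_k$ be the mean of $\zeta$ on $[kh,(k+1)h]$. A direct computation gives
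\[
J_n(v)=\sum_k\sqrt{b_k^2+b_{k-1}^2},\qquad\langle f-\tilde u,v\rangle=\sqrt2\sum_k\bar\zeta_kb_k .
\]
As in \eqref{gap}, the discrete energy of $v$ minus $\tilde E$ is then
\begin{equation}\label{G}
\mathcal G(v)=\tfrac12\|v-\tilde u\|_2^2+\mathcal X(v)+\sqrt2\sum_k(|b_k|-\bar\zeta_kb_k),
\end{equation}
where
\[
\mathcal X(v)=\sum_k\Big(\sqrt{b_k^2+b_{k-1}^2}-\frac{|b_k|+|b_{k-1}|}{\sqrt2}\Big).
\]
For $a,b\geq0$, not both zero,
\begin{equation}\label{ab}
\frac{(a-b)^2}{4(a+b)}\leq\sqrt{a^2+b^2}-\frac{a+b}{\sqrt2}\leq(\sqrt a-\sqrt b)^2 .
\end{equation}
So all three terms in \eqref{G} are nonnegative, and $\tilde E_n-\tilde E\geq\frac12\|\tilde u-\tilde u_n\|_2^2$. It suffices to bound the $L^2$ error from below.

From now on $v=\tilde u_n$. For an arc $W\subset\T$ put $\var(W)=\sum_{kh\in W}|b_k|$, and let $V=\var(\T)\leq\|f\|_2^2$. By \eqref{ab} and Cauchy--Schwarz,
\begin{equation}\label{second}
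\sum_k\big||b_k|-|b_{k-1}|\big|\leq\sqrt{8V\mathcal G(v)} .
\end{equation}
Let $W\subset W'$ be arcs with $|W|\geq2h$. Comparing each $|b_k|$ with the average over $W'$, we get
\begin{equation}\label{spread}
\var(W)\lesssim\frac{|W|}{|W'|}\var(W')+\frac{|W|}h\sum_{kh\in W'}\big||b_k|-|b_{k-1}|\big| .
\end{equation}
We shall use these estimates to show that $v$ cannot follow an edge of width $\delta:=\kappa\epsilon$ when $\kappa>0$ is a small constant. Note that $\delta/h\to\infty$.

\emph{Step 2. The case $s\geq1/p$, $p\geq2$.} Take $\zeta=\zeta_0$ and $\Phi=w\circ\theta$, with $w$ the staircase \eqref{stair}. Then $V$ is bounded independently of $L$ and $\kappa$, and $|f|_{s,p}\lesssim L$. The upper bound gives $\mathcal G(v)\leq C_L(h/\epsilon)^2$, with $C_L$ independent of $\kappa$. Let $W_i=[t_i-3\delta,t_i+3\delta]\subset I_i$. By \eqref{second} and \eqref{spread},
\[
\sum_i\var(W_i)\lesssim N\delta V+\frac\delta h\sqrt{V\mathcal G(v)}\lesssim\frac1L+\kappa\sqrt{C_L}.
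\]
Choose first $L$ and then $\kappa$ so that this sum is at most $\frac14$. Then $\var(W_i)\leq\frac1{2N}$ for at least half of the indices $i$. The values of $\Phi$ on $[t_i-\delta,t_i]$ and on $[t_i+\delta,t_i+2\delta]$ differ by $1/N$. Hence each such index contributes $\gtrsim\delta/N^2$ to the squared error, and
\[
\|\tilde u-v\|_2^2\gtrsim\delta/N\gtrsim\epsilon^{\rho_0}.
\]
If $\rho_0=1$, then $N=1$ and the argument applies unchanged to $\Phi=\mathbf 1_{(1/4,3/4)}$. This gives an image in $BV\cap L^\infty$ that does not depend on $n$.

\emph{Step 3. The case $s<1/p$, $\sigma>d$.} Now $\rho_0<1$. Let $\ell=\delta^{\rho_0}$, so that $\ell/\delta\to\infty$. Let $\Lambda$ be continuous on $[0,\infty)$, with $\Lambda(0)=0$, $\Lambda=1$ on $[\delta,\ell]$, $\Lambda=0$ on $[2\ell,\infty)$, and linear in between. For a large constant $A$ take
\[
\Phi=\mathbf 1_{(1/4,3/4)},\qquad\zeta(t)=\zeta_0(t)-A\ell\,\Lambda(|t-\tfrac14|).
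\]
For large $n$ these satisfy the requirements of Step 1. The function $\zeta'-\zeta_0'$ is a step function. It has size $A\delta^{s-1/p}$ on two intervals of length $\delta$, and size $A$ on two intervals of length $\ell$. Hence $|f|_{s,p}\lesssim A$, and so $V\lesssim A^2$.

Consider the following diagonal competitor $v^*$. It rises from $0$ to $1$ inside $[\frac14+3\ell,\frac14+5\ell]$, in $m=\lfloor\ell/h\rfloor$ steps proportional to $\sin^2(\pi j/m)$. It returns to $0$ in the same way within distance $2\ell$ of $\frac34$. For $v^*$ the last term of \eqref{G} vanishes and the first is $\lesssim\ell$. By \eqref{ab}, $\mathcal X(v^*)\lesssim m^{-2}$, which is $o(\ell)$ because $\rho_0<1$. Thus, for large $n$,
\[
\mathcal G(v)\leq\mathcal G(v^*)\leq C_1\ell ,
\]
with $C_1$ independent of $A$ and $\kappa$.

Let $W=\{|t-\frac14|\leq\ell-h\}$. If $kh\in W$ and $|kh-\frac14|>2\delta$, then $\bar\zeta_k=1-A\ell$. By \eqref{G}, these indices contribute at most $C_1/A$ to $\var(W)$. By \eqref{second} and \eqref{spread} with $W'=\T$, the remaining indices contribute
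\[
\lesssim\delta V+\frac\delta h\sqrt{V\ell}\lesssim A^2\delta+A\kappa^{1+\rho_0/2}.
\]
Choose first $A$ and then $\kappa$ so that $\var(W)\leq\frac12$ for large $n$. Since $\Phi$ jumps by $1$ at the centre of $W$, we conclude that $\|\tilde u-v\|_2^2\gtrsim\ell\approx\epsilon^{\rho_0}$. This completes the proof of Theorem \ref{ThmIso}.\qed

\end{document}
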